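\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{lemma*}{Lemma}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\numberwithin{equation}{subsection}

\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}\def\ep{\epsilon}
\def\ze{\zeta}\def\ka{\kappa}\def\la{\lambda}\def\si{\sigma}\def\om{\omega}
\def\De{\Delta}\def\La{\Lambda}\def\Om{\Omega}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\F{\mathbb{F}}
\def\cC{\mathcal{C}}\def\cO{\mathcal{O}}\def\fm{\mathfrak{m}}
\def\<{\langle}\def\>{\rangle}
\def\cq{{/\!\!/}}
\let\on=\operatorname

\title[Smooth lifts over invariants]
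{A criterion for lifting curves smoothly \\ over invariants of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a rational representation of a complex reductive group $G$ and let $c$ be an arbitrary
smooth curve in $V \cq G$. We prove that $c$ has a smooth lift to $V$ if and only if, for each $k$,
its $k$-jets have locally bounded lifts. There is a similar criterion for lifts through closed orbits.
No genericity condition is imposed. We also determine exactly which smooth curves lift smoothly
after a power substitution, as in Puiseux's theorem.
Finally, all smooth curves in $V \cq G$ lift smoothly if and only if all formal arcs lift.
For instance, a smooth curve of complex matrices of rank at most $r$ factors smoothly through $\C^r$.
\end{abstract}

\keywords{Reductive group representations, invariants, smooth lifting, jets, Puiseux's theorem, loop groups}
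\subjclass[2020]{14L24, 14L30, 26E10, 58C25}

\maketitle

\section{Introduction}

Let $V$ be a finite dimensional rational module for a complex reductive group $G$, not necessarily connected.
Homogeneous generators $\si_1,\dots,\si_n$ of $\C[V]^G$ define a map $\si : V \to \C^n$ whose image is the
categorical quotient $V \cq G$.
Let $c$ be a curve in $V \cq G$ which is smooth, that is $C^\infty$, in $\C^n$.
We call a curve $v$ in $V$ a \emph{lift} of $c$ if $\si \circ v = c$, and a \emph{closed lift} if in addition
all orbits $G.v(t)$ are closed. The problem is to decide when $c$ has a smooth lift of either kind.

For the symmetric group acting on $\C^n$, a lift is a choice of the roots of a curve of polynomials.
Smooth choices of real roots were constructed in \cite{AKLM98}, and smooth lifts for real representations of
compact groups in \cite{AKLM00}. Both papers assume that the curve is normally nonflat, which forbids contact
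of infinite order with smaller strata.
Under the same assumption Losik, Michor, and Rainer \cite{LMR} proved a Puiseux theorem for complex reductive groups:
$c(\pm t^N)$ has a smooth closed lift near $0$ for some $N$.
For finite $G$ they also characterized the curves with a differentiable lift.
Later work treats quasianalytic maps \cite{Rainer12}, or the first derivative of lifts of arbitrary smooth curves:
$C^1$ lifts in the real case \cite{PR16}, and Sobolev lifts for finite groups and polar representations \cite{PR21}.
Formal and holomorphic lifts for finite groups are characterized in \cite{KLMR08}, and $C^m$ square roots of
nonnegative functions in \cite{BCP10}.

Our main result (theorem \ref{main}) solves the smooth lifting problem for all $G$, $V$, and $c$.
Let $\be_k(c,t)$ be the infimum of the norms of the $k$-jets in $V$ which $\si$ maps to the $k$-jet of $c$ at $t$.
It is a semialgebraic function of that jet. We prove that
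\begin{quote}
\emph{$c$ has a smooth lift if and only if $t \mapsto \be_k(c,t)$ is locally bounded for each $k$.}
\end{quote}
No compatibility is required between the lifted jets at different points.
In particular, a curve which has a $C^k$ lift for every $k$ has a smooth one.
For a smooth closed lift one must add only the obvious formal condition at each point.
For criteria in terms of jets for linear equations see \cite{FL21}.

In section \ref{secPuiseux} we show that the Puiseux theorem holds for $c$ precisely if each $\be_k(c,t)$
grows at most like a power of $1/|t|$.
In section \ref{secarcs} we prove that all smooth curves in $V \cq G$ lift smoothly as soon as all formal arcs lift.
This applies to the factorization of matrices and to tuples of matrices under conjugation.

For finite groups the criterion is much easier, since lifts are almost unique.
In general a lift can be changed by a \emph{gauge}, i.e., a curve in $G$, and gauges can be arbitrarily large.
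Moreover, two lifts need not differ by a gauge. If $\C^*$ acts on $\C^2$ with weights $1,-1$, then
$(t,t^2)$ and $(t^2,t)$ are closed lifts of $t^3$ which do not (so \cite[Lemma 4.2]{LMR} needs a correction,
and we do not use it).
In section \ref{secgauge} we glue lifts with uniform bounds.
The central step is in section \ref{sectemp}: a lift with large derivatives is replaced by a holomorphic one
near the real axis, continued up to gauge over a whole disc, and bounded by the maximum principle.

Normalizing a holomorphic disc by its boundary values is a known idea; see \cite{Donaldson92}, and \cite{BFT91}
for matrices. The subdivision in \ref{CZ} is of the kind used by Fefferman and Phong \cite{FP78} and
by Bony \cite{Bony05} for sums of squares. Lemma \ref{onesided} builds on the algorithm of \cite{LMR}.

\section{Preliminaries}

\subsection{The setting} \label{setting}
Cf.\ \cite{PV89}.
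Put $X=\si(V)$, $d_i=\deg \si_i$, and $d=\max d_i$. For $y \in \C^n$ and $s \in \C$ let
$s\cdot y=(s^{d_i}y_i)$ and $\<y\>=\max_i |y_i|^{1/d_i}$.
Fix a maximal compact subgroup $K$ of $G$. All $G$-modules carry $K$-invariant Hermitian norms.
By $|g|$ we mean the norm of $g$ in $\on{End}(W_0)$, where $W_0$ is a faithful self-dual module, so that $|g|$ also controls $g^{-1}$.
The closed orbit in $\si^{-1}(y)$ lies in the closure of every orbit in that fiber.
It contains a point of norm at most $C\<y\>$, since the minimal vectors form a closed cone which meets
$\si^{-1}(0)$ only in $0$ \cite{KN79}.

If $V=V^G \oplus V'$, then $X=V^G \times V' \cq G$, and the $V^G$-component of a lift is prescribed.
So we may always \emph{remove fixed points} and assume $V^G=\{0\}$.

We write $D_r=\{z \in \C : |z|<r\}$. For a compact interval $J$ of length $|J|$, let $aJ$ be the
concentric interval of length $a|J|$, and put
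\[
\|v\|_{k,J}=\max_{j \le k}\, |J|^j \sup_J |v^{(j)}|.
\]

\subsection{Slices} \label{slice}
Cf.\ \cite{Luna73}, \cite[Section 5]{Schwarz80}.
Let $G.x$ be closed, $H=G_x$, and let $V_x$ be an $H$-invariant complement of $T_x(G.x)$.
There is an $H$-saturated neighborhood $S$ of $0$ in $V_x$ such that $[g,u] \mapsto g(x+u)$ maps
$G \times_H S$ biholomorphically onto a saturated neighborhood $U$ of $x$.
The induced map $S \cq H \to \si(U)$ is an analytic isomorphism. After shrinking $S$, its inverse is the restriction of a
holomorphic map $\psi$ defined near $\si(x)$ in $\C^n$. We call $\si(U)$ a \emph{slice chart} and $\psi \circ c$ the
\emph{reduced curve} of a curve $c$ in it.
If $u$ lifts $\psi \circ c$, then $x+u$ lifts $c$.
The orbit $G.(x+u)$ is closed if and only if $H.u$ is. By the algebraic form of the slice theorem, this
also holds for formal curves $u$ in $S$, viewed as points over an algebraic closure $\F$ of $\C(\!(z)\!)$.

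If $V^G=\{0\}$ and $x \ne 0$, then $H \ne G$. This allows induction on $G$.

\subsection{Strata} \label{strata}
Cf.\ \cite{Luna73}, \cite{Schwarz80}.
Let $X_H \subseteq X$ be the stratum of closed orbits with isotropy class $(H)$. Let $A$ be its closure and
$Y$ the closure of $G.V^H$, so that $\si(Y)=A$.
Let $f$ be a system of generators of the ideal of $A$, and let $\phi$ be an equivariant polynomial map from $V$ to a
$G$-module whose components generate the ideal of $Y$.
Let $\De$ be a polynomial on $\C^n$ which vanishes on $A \setminus X_H$ but not on $A$. Put
\[
X_\De=A \cap \{\De \ne 0\}, \qquad Y_\De=Y \cap \si^{-1}(X_\De).
\]
We view these as closed affine varieties by adding the coordinate $1/\De$.
By the slice theorem, $Y_\De$ consists of closed orbits and equals $G \times_M V_\De$,
where $M=N_G(H)$ and $V_\De=V^H \cap Y_\De$ is a principal $M/H$-bundle over $X_\De$.
In particular $Y_\De \to X_\De$ is a smooth morphism of smooth varieties.

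The following lemma will be used to make the isotropy groups finite.

\begin{lemma*}
There are a $G$-module $W$ and a closed invariant subvariety $Y' \subseteq Y_\De \times W$ such that:
\begin{enumerate}
\item $Y' \to Y_\De$ is smooth and locally trivial, and its fiber over $x$ is an orbit of the connected group $G_x^0$.
\item $G$ acts properly on $Y'$, and $Y' \to X_\De$ is a locally trivial fibration whose fibers are single orbits with finite isotropy.
\end{enumerate}
\end{lemma*}

\begin{demo}{Proof}
The group $M$ is reductive. So it has a connected normal subgroup $Z$ with $M^0=H^0Z$ and $Z \cap H$ finite.
Some finite subgroup $\Gamma$ meets all components of $M$ \cite[5.11]{BS64}.
Then $M'=\Gamma Z$ is reductive, $M=H^0M'$, and $M' \cap H$ is finite.
The affine variety $G/M'$ embeds as a closed orbit $G.\xi_0$ in some $W$. Put
$Y'=G.(V_\De \times \{\xi_0\}) \cong G \times_{M'} V_\De$.
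The fiber over $x \in V_\De$ is $M.\xi_0=H^0.\xi_0$. Since $M' \to M/H$ is onto with finite kernel, (2) follows.
\qed\end{demo}

\subsection{Polynomial bounds} \label{Loj}
Cf.\ \cite{BCR98}, \cite{YC04}. We use three standard facts.
\begin{enumerate}
\item A locally bounded semialgebraic function on a closed semialgebraic set has polynomial growth.
\item If $F$ is a polynomial map, then $\on{dist}(x,F^{-1}(0))^m \le (2+|x|)^{m'}|F(x)|$ for some $m,m'$
(the distance to the empty set being read as $1$).
\item In a semialgebraic family of sets $T_y$, the connected components of $T_y \cap \{|x| \le R\}$ depend semialgebraically
on $(y,R)$. Two points in one component are joined in it by a path of length at most $CR$.
\end{enumerate}

\begin{lemma} \label{Newton}
Let $B \subseteq \C^a$ be a smooth affine variety and $T \subseteq B \times \C^b$ a closed subvariety which is smooth over $B$.
Let $F$ generate the ideal $I$ of $T$, and put $\Theta=2+|y|+|x|$ for $(y,x) \in B \times \C^b$.
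There are an $m$ and a holomorphic map $\Pi$ on $\{|F|<\Theta^{-m}\}$ with
\[
(y,\Pi(y,x)) \in T, \qquad |\Pi(y,x)-x| \le \Theta^m |F(y,x)|.
\]
\end{lemma}

\begin{demo}{Proof}
By smoothness, the identity of $\C[T]$ lifts to a $\C[B]$-algebra map $\C[T] \to \C[B \times \C^b]/I^2$.
This gives a polynomial map $\Phi(y,x)$ with $\Phi \equiv x$ mod $I$ and $F(y,\Phi) \equiv 0$ mod $I^2$.
So $|\Phi-x| \le \Theta^{m_0}|F|$ and $|F(y,\Phi)| \le \Theta^{m_0}|F|^2$ for some $m_0$.
For large $m$ the iterates of $\Phi$ converge locally uniformly to the required map.
\qed\end{demo}

\begin{lemma} \label{Kempf}
Let $Y \subseteq V$ be a closed invariant subvariety.
\begin{enumerate}
\item There are finitely many one-parameter subgroups $\la$, with $\la(S^1) \subseteq K$, such that, whenever
$\si(x) \in \si(Y)$, the limit $\lim_{s \to 0} \la(s)gx$ exists and lies in $Y$ for one of them and some $g \in K$.
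\item Let $\ka \supseteq \C$ be algebraically closed. Let $p \in V(\ka[[z]])$ be such that $\si(p)$ lies in $\si(Y)$.
Then there is $p^0 \in Y(\ka[[z]])$ with $\si(p^0)=\si(p)$ and $p^0(0) \in \overline{G.p(0)}$.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
The closure of the orbit meets $Y$. By Kempf's theorem \cite[Section 4]{Kempf78}, a point of $Y$ is then the limit
along a one-parameter subgroup defined over the ground field, which is $\C$ or $\ka(\!(z)\!)$.
So, in the notation of (2), $\la(s)gp$ has a limit in $Y$ for some rational point $g$ of $G^0$ and some $\la$ in a fixed maximal torus.
This persists if $g$ is multiplied from the left by an element of the parabolic subgroup of $\la$.
By the Iwasawa decomposition we may take $g \in K$, respectively $g \in G^0(\ka[[z]])$.
The limit is the component of $gp$ of weight zero. It depends only on the signs of the weights of $\la$ on $V$.
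\qed\end{demo}

We call $p \in V[[z]]$ \emph{generically closed} if its orbit over $\F$ is closed.
If we apply (2) to the stratum containing the generic point of $\si(p)$, then $p^0$ is generically closed.

\subsection{Lifting jets} \label{jets}
Let $c$ be a smooth curve in $X$ with Taylor series $\hat c_t$ at $t$. For $\de>0$ put
\[
\be_k(c,t,\de)=\inf\Big\{ \max_{j \le k} \de^j|P_j| \;:\; P=\sum_{j \le k} P_jz^j,\ \ \si(P) \equiv \hat c_t \bmod z^{k+1}\Big\},
\]
with $\inf \emptyset=\infty$. Let $\be_k(c,t)=\be_k(c,t,1)$ and $B_k(c,J)=\sup_{t \in J} \be_k(c,t,|J|)$.
Then $B_k$ increases with $k$ and is invariant under affine changes of parameter. Moreover,
\[
B_k(s\cdot c,J)=|s|B_k(c,J), \qquad \|c_i\|_{k,J} \le C\,B_k(c,J)^{d_i}.
\]
If all $\be_k(c,t)$ are finite, then $\hat c_t$ has a \emph{formal lift} $p \in V[[z]]$, $\si(p)=\hat c_t$, by Greenberg's theorem \cite{Greenberg66}.
A smooth closed lift can exist only if at each $t$ we have:
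\begin{itemize}
\item[(F)] $\hat c_t$ has a formal lift $p$ such that $G.p(0)$ is closed.
\end{itemize}

Suppose that $c(J)$ lies in a fixed compact subset of a slice chart. Then $B_k(\psi \circ c,J)$ is bounded in terms of $B_k(c,J)$.
Indeed, the base points of bounded lifted jets range in a compact subset of $U$, and the submersion $G \times S \to U$ has local holomorphic sections.
These sections also show that $\psi \circ c$ inherits (F).

\subsection{Sequences of counterexamples} \label{ultra}
Two proofs start with a sequence of counterexamples indexed by $\nu$. We then fix a nonprincipal ultrafilter.
Objects depend on $\nu$ unless they are called \emph{fixed}. Statements are meant for almost all $\nu$,
limits are taken along the ultrafilter, and \emph{bounded} means bounded by a fixed constant.
Complex sequences modulo equality almost everywhere form an algebraically closed field.
Let $2 \le \La_1 \le \La_2 \le \cdots$ be real elements of it.
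The elements bounded by $\La_k^m$ for some fixed $k,m$ form a valuation ring $\cO$.
Its maximal ideal $\fm$ consists of the elements bounded by $\La_k^{-m}$ for all fixed $k,m$.
The residue field $\ka=\cO/\fm$ is algebraically closed and contains $\C$.

\section{Gauges and gluing} \label{secgauge}

\begin{lemma} \label{loop}
Let $\Om \subseteq \C$ be a bounded simply connected domain with smooth boundary, and let $x$ be a holomorphic map from a
neighborhood of $\overline \Om$ to a $G$-module. Suppose that $G.x(z)$ meets the open unit ball for each $z \in \partial\Om$.
Then there is a holomorphic $g : \Om \to G^0$ with $|g.x|<1$ on $\Om$.
\end{lemma}

\begin{demo}{Proof}
For $z \in \partial \Om$ the set $\{Kg : |g.x(z)|<1\}$ is nonempty, open, and geodesically convex in $K \backslash G \cong \exp(i\mathfrak k)$.
Joining locally constant choices by geodesics, we find a smooth loop $\ell : \partial\Om \to \exp(i\mathfrak k)$ with $|\ell.x|<1$.
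By the Iwasawa decomposition of the loop group \cite[Chapter 8]{PS86}, $\ell$ is the product of a loop in $K$ and a loop $g$ which extends
holomorphically to $\Om$. Apply the maximum principle to $g.x$.
\qed\end{demo}

Applied to a direct sum, the lemma bounds several maps at once, up to a constant factor.
A summand $\on{id} \in \on{End}(W_0)$, multiplied by a holomorphic function, bounds $g$ itself.
The boundary condition will often come from the next lemma.

\begin{lemma} \label{point}
In the notation of \ref{strata} there is an $e_0$ with the following property.
If $0<\eta \le 1/2$, $|x| \le 1/\eta$, and $|f(\si(x))| \le \eta^{e_0}$, then some $g \in G$ satisfies
\[
|g| \le \eta^{-e_0}, \qquad |gx| \le |x|+\eta, \qquad |\phi(gx)| \le \eta.
\]
\end{lemma}

\begin{demo}{Proof}
By \ref{Loj}(2) there is an $x'$ with $\si(x') \in A$ and $|x-x'| \le \eta^{e_1}$, where $e_1 \to \infty$ as $e_0 \to \infty$.
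Take $\la$ and $g_0 \in K$ for $x'$ from lemma \ref{Kempf}(1), and put $g=\la(\eta^m)g_0$.
Then $|gx'| \le |x'|$, the distance from $gx'$ to $Y$ is at most $\eta^{m-2}$, and $|g| \le \eta^{-Cm}$.
Choose first $m$ and then $e_0$ large.
\qed\end{demo}

\begin{lemma} \label{normal}
If $J' \subseteq J$ and $|J'|=\theta|J|$, then
\[
B_k(c,J') \le C(k)\Big(\sup_{J'}\<c\>+\theta^{k/d}B_k(c,J)\Big).
\]
\end{lemma}

\begin{demo}{Proof}
We may assume $|J|=1$ and $B_k(c,J)=1$. Let $t \in J'$, and let $P$ lift the $k$-jet at $t$ with coefficients of norm at most $2$.
On $J'-t$ the polynomial $\si_i(P)$ is bounded by $\sup_{J'}|c_i|+C\theta^k$. Its degree is at most $kd$, so the same bound holds on
$\overline D_\theta$ up to a constant factor.
By \ref{setting} and lemma \ref{loop}, there is a holomorphic $g$ with $|g.P| \le C(\sup_{J'}\<c\>+\theta^{k/d})$ on $D_\theta$.
Apply Cauchy's estimates to the $k$-jet of $g.P$.
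\qed\end{demo}

\begin{lemma} \label{glue}
For each $k$ there are $L,C$ such that the following holds. If $v_0,v_1$ are smooth lifts of $c$ on $J$, then
$c$ has a smooth lift $v$ on $J$ which equals $v_0$ near the left end and $h.v_1$ near the right end, for some $h \in K$, and
\[
\|v\|_{k,J} \le C\max_i \|v_i\|_{L,J}.
\]
If $v_0,v_1$ are closed lifts, so is $v$.
\end{lemma}

\begin{demo}{Proof}
We use induction on $G$ and remove fixed points. Assume $|J|=1$ and $\|v_i\|_{L,J} \le 1$.
If $c$ vanishes on $J_0=\frac13 J$, it suffices to multiply the $v_i$ by cutoff functions. Otherwise choose $t_* \in J_0$ with $c(t_*) \ne 0$.
Let $J_j$, for $j \ge 1$, be the interval of length $\theta^j$ centered at $t_*$, where $\theta$ is a small constant.

\emph{We claim: if $u$ is a lift with $\|u\|_{L,J_j} \le a$, and $\<c\> \le \theta^La$ on $J_j$, then there is a gauge $g$, equal to $1$ near
the ends of $J_j$, with $\|g.u\|_{L,J_j} \le Ca$ and $\|g.u\|_{L,J_{j+1}} \le \theta^ka$.}
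Rescale so that $a=1$, $|J_j|=1$, and $t_*=0$. Let $T$ be the Taylor polynomial of $u$ of degree $L-1$.
Then $|\si(T)| \le C(L)\theta^L$ on $\overline D_\theta$.
Apply lemma \ref{point} with $Y=\{0\}$ and $\eta=\theta^{k+1}$, and then lemma \ref{loop}. For $L>(k+1)(e_0+1)$ and small $\theta$, we get a holomorphic
$g : D_\theta \to G^0$ with $|g.T| \le C\eta$ and $|g| \le C\eta^{-e_0}$. By Cauchy's estimates,
\[
\|g.u\|_{L,J_{j+1}} \le C(L)(\eta+\eta^{-e_0}\theta^L) \le \theta^k.
\]
With $\theta$ now fixed, $g|_{J_{j+1}}$ ranges in a bounded set of curves in $G^0$. So it extends to $J_j$ as required.

Apply the claim to $v_0$ and $v_1$ for $j=1,2,\dots$, with $a=\theta^{k(j-1)}$, as long as its hypothesis on $c$ holds.
The derivatives of order at most $k$ remain bounded. The process stops since $c(t_*) \ne 0$.
After rescaling the last interval, both lifts are bounded by $1$ in $C^L$, and $\<c\> \ge \theta^L$ at some point.

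By compactness there is a subinterval $J'$, of length bounded below, on which $c$ lies in one of finitely many slice charts with $H \ne G$, and on which
$v_i=g_i.(x+u_i)$ with $g_i,u_i$ bounded in $C^L$. Both $u_i$ lift the reduced curve.
By induction, for $L$ large, we can join $u_0$ to $h'.u_1$ by a lift $u$, where $h'$ lies in a maximal compact subgroup of $H$.
Choose $h \in K$ such that $g_0$ and $hg_1h'^{-1}$ lie in the same component of $G$, and join these two curves by a gauge $g$ which is bounded in $C^k$.
Then $g.(x+u)$ joins $v_0$ to $h.v_1$. All steps preserve closedness.
\qed\end{demo}

\subsection{Patching} \label{patch}
Let a finite or infinite chain of intervals be given, with a smooth lift of $c$ on each of them.
After shrinking, assume that only consecutive intervals overlap.
Start from one interval, proceed in both directions, and apply lemma \ref{glue} on each overlap. The order $k$ may depend on the overlap.
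This gives a smooth lift on the union. Since $K$ acts isometrically, the constants do not accumulate.

\section{From large lifts to bounded lifts} \label{sectemp}

In the following proposition it is essential that $e$ and $C$ do not depend on $a$, $r$, and $q$.

\begin{proposition} \label{key}
Fix $f,\De$ as in \ref{strata} and numbers $k,\mu,B$. There are $e,C$ with the following property.
Let $q$ be a positive integer, $0<r \le a \le 1/e$, and
\[
w(z)=a\prod_{j=1}^\mu (z-\ze_j), \quad |\ze_j| \le \tfrac12, \qquad \om=(|w|^2+r^2)^q.
\]
Let $\ga : D_4 \to \C^n$ be holomorphic with $|\ga| \le B$, and let $v : [-3,3] \to V$ be smooth. Assume:
\begin{enumerate}
\item $|f(\ga)| \le \om^e$ and $|\De(\ga)| \ge |w|-\om^e$ on $D_4$.
\item $|\si(v)-\ga| \le \om^e$ and $|v^{(j)}| \le 1/\om$ for $j \le e$ on $[-3,3]$.
\item Some holomorphic $P : D_4 \to V$ satisfies $|P| \le 1/\om$ and $|\si(P)-\ga| \le \om^e$.
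\end{enumerate}
Then there is a smooth gauge $g$ with $\|g.v\|_{k,[-1,1]} \le C$.
\end{proposition}

\begin{demo}{Proof}
Suppose that there are counterexamples with $e=C=\nu$, and adopt the conventions of \ref{ultra}.
Put $\de=r^{2q}$. Then $\om \ge \de$ everywhere, and $\om \le \de^{1/2}$ where $|w| \le r$, in particular within distance $r$ of the roots $\ze_j$.
Call a function \emph{tempered} if it is bounded by $\om^{-m}$ for some fixed $m$, and \emph{negligible} if it is bounded by $\om^m$ for all fixed $m$.
For constants we use $\de$ in place of $\om$. Let $\ka$ be the field of tempered constants modulo negligible ones.

Move the roots by negligible amounts, keeping $\om$, so that each of the numbers $\ze_i-\ze_j$ and $\on{Im}\ze_j$ is zero or not negligible.
Then (1) still holds up to negligible errors. Outside the discs of radius $\de^m$ about the roots, $1/w$ is tempered. Consider the strips
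\[
U_m=\{t+is : |t|<2+1/m,\ |s|<\om(t)^m\}.
\]
On $U_1$, both $\om(z)$ and the polynomial $\pi(z)=(w(z)\overline{w(\bar z)}+r^2)^q$ are equal to $(1+o(1))\,\om(t)$.
For large fixed $m$ the strip $U_m$ contains no non-real root.
Let $\cC$ be the Cauchy transform over the strip in use, so that $\bar\partial \cC=\on{id}$ there.
It takes a function bounded by $\om^{-m}$ on $U_{2m}$ to a bounded function, because $|t+is|^{-1} \le |t|^{-1/2}|s|^{-1/2}$.

\smallskip
\emph{Step 1: a holomorphic curve near $Y$.}
The extension $\tilde v(t+is)=\sum_{j<e} v^{(j)}(t)(is)^j/j!$ satisfies $|\bar\partial \tilde v| \le \om(t)^{e-2}$ on $U_1$. With $l=[e/2]$,
\[
u_0=\tilde v-\pi^l\,\cC(\pi^{-l}\bar\partial \tilde v)
\]
is holomorphic, $|u_0| \le C/\om$, and $u_0-v$ is negligible on the real axis.
The derivatives of $u_0-v$ are tempered, hence negligible by interpolation.
The tempered holomorphic map $\si(u_0)-\ga$ is negligible on the real axis, hence on $U_2$ by the two constants theorem. So $f(\si(u_0))$ is negligible on $U_2$.

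Let the integer $l'$ tend to infinity so slowly that these negligible functions, with derivatives up to order $k$, remain negligible after multiplication by $\pi^{-e_0l'}$.
Choose a smooth simply connected domain between $U_3$ and $U_2$. On its boundary apply lemma \ref{point} with $\eta=|\pi|^{l'}$, and then apply lemma \ref{loop} to
$(\pi u_0,\ \pi^{-l'}\phi(u_0),\ \pi^{e_0l'}\on{id})$.
We get a holomorphic $g_1$ such that $u=g_1.u_0$ is tempered on $U_3$, $\phi(u)$ and $\si(u)-\ga$ are negligible, and
\begin{equation} \label{close}
(g_1.v-u)^{(j)} \text{ is negligible on $[-1,1]$ for } j \le k.
\end{equation}

\smallskip
\emph{Step 2: exact solutions.}
Let $\ze$ be a root. By (1), the Taylor series of $\ga$ at $\ze$ reduces to a series $\bar\ga \in A(\ka[[z]])$, and $\De(\bar\ga)$ has order at most $\mu$.
It has a lift $\bar u \in Y(\ka[[z]])$. For real $\ze$ we take the reduced Taylor series of $u$.
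For non-real $\ze$ we apply lemma \ref{Kempf}(2) to the reduced Taylor series of $P$.

By lemma \ref{strata}, the fiber of $Y'$ over $\bar u$ is a homogeneous space of a connected linear group over $\ka(\!(z)\!)$.
This field is $C_1$, so by the theorems of Steinberg and Springer \cite[III.2.3, III.2.4]{Serre97} the fiber has a rational point $\bar\xi \in W(\ka(\!(z)\!))$.
Let $F(u,\xi)$ be polynomials which generate the ideal of $Y'$ in $Y_\De \times W$.

Fix a large integer $N$. Consider the equations $\si(u)=\ga$, $\phi(u)=0$, $F(u,\xi)=0$ modulo $z^N$, together with the vanishing of the coefficients of $\De(\ga)$
below the order of $\De(\bar\ga)$. They form a fixed finite polynomial system in finitely many coefficients of $\ga,u,\xi$.
It has a tempered solution up to negligible errors, hence by \ref{Loj}(2) an exact solution at negligible distance.
We realize these changes of $\ga$, and at the real roots those of $u$, by adding interpolation polynomials with negligible coefficients.
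Near each root let $\xi_\ze$ be the resulting Laurent polynomial. Near a non-real root let $u$ be the resulting polynomial.

Now $|\De(\ga)| \ge \om^m|w|^\mu$ on $D_3$ for some fixed $m$, and all the equations hold to order $N$ at the roots.
We apply lemma \ref{Newton} pointwise off the roots, three times: to $X_\De$ over a point, to $Y_\De \to X_\De$, and to $Y' \to Y_\De$.
In each case $\Theta$ is at most a tempered function times a power of $1/|w|$, and this power does not depend on $N$.
The errors are divisible by a power of $w$ which grows with $N$. The quotients are negligible for $\ga$ on $D_3$ and for $u$ on the strip. For the polynomials chosen near the roots they are tempered.
So for large $N$ the lemma applies, in the latter case on discs of radius $\de^m$ with $m$ large, and the corrections extend holomorphically across the roots.

Thus, after negligible changes of $\ga$ and $u$ which preserve \eqref{close}, we have the following, for some fixed $m$.
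\begin{itemize}
\item $\ga$ maps $D_3$ to $A$, and $|\De(\ga)| \ge \om^m|w|^\mu$. On $|z|=3/2$ we have $|\De(\ga)| \ge a/4$.
\item $u$ is a tempered holomorphic lift of $\ga$ to $Y$, on a strip and on discs of radius $\de^m$ about the roots.
\item On these discs $(z-\ze)^m\xi_\ze$ is holomorphic and tempered, and $(u,\xi_\ze) \in Y'$ off the center.
\end{itemize}

\smallskip
\emph{Step 3: extending $\xi_\ze$ along the strip.}
By lemma \ref{strata}(1) and \ref{Loj}, each fiber of $Y' \to Y_\De$ contains a point whose norm is polynomially bounded in terms of the base point.
Any two points of a fiber are joined in it by a path whose length is polynomially bounded in terms of the two points and the base point.

Choose small discs of radius $\de^{m_1}$ about the real roots, so that $\xi_\ze$ is defined on discs of three times this radius.
Divide the part of the real axis outside the doubled discs into steps $[t_i,t_{i+1}]$ of length about $\om(t_i)^N$, where $N$ is again a large fixed integer.
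Choose tempered points $\xi_i$ over $u(t_i)$, using $\xi_\ze$ at the boundary of the doubled discs.
By lemma \ref{Newton}, $\xi_{i+1}$ is close to a point $\xi_i'$ over $u(t_i)$. Join $\xi_i$ to $\xi_i'$ in the fiber, and $\xi_i'$ to $\xi_{i+1}$ by a segment.
This defines a Lipschitz curve $\tilde\xi$ with tempered derivative and
\[
|\tilde\xi| \le \om^{-m_2}, \qquad |F(u,\tilde\xi)| \le \om^{N-m_2},
\]
where $m_2$ does not depend on $N$.

Extend $\tilde\xi$ to a thin strip, independently of $\on{Im}z$ outside the doubled discs, by $\xi_\ze$ on the small discs, and by a cutoff in between.
If the strip is thin enough, the same estimates hold outside the small discs, up to a constant factor.
Since $\bar\partial\tilde\xi$ is tempered and vanishes on the small discs, on a still thinner strip
\[
\tilde\xi-(\pi w)^N\,\cC\big((\pi w)^{-N}\bar\partial\tilde\xi\big)
\]
is meromorphic and differs from $\tilde\xi$ by $O(|\pi w|^N)$. For large $N$ we can apply lemma \ref{Newton} to it.
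We obtain a strip $U$ and a meromorphic map $\xi$ on $U$ such that $(u,\xi) \in Y'$ off the roots and $w^m\xi$ is holomorphic and tempered, for some fixed $m$.

\smallskip
\emph{Step 4: continuation over a disc.}
We now have lifts of $\ga$ to $Y'$ on $U$ and near the non-real roots. Near all other points local lifts exist, since $Y' \to X_\De$ is a surjective submersion.
Suppose that two such lifts are given on domains $\Om_1,\Om_2$, that $\Om_1 \cap \Om_2$ and $\Om_1 \cup \Om_2$ are simply connected, and that $\Om_1 \cap \Om_2$ contains no root.
By lemma \ref{strata}(2), the elements of $G$ which take one lift to the other form a finite unramified covering of $\Om_1 \cap \Om_2$.
So the lifts differ there by a holomorphic gauge.
The principal bundle on $\Om_1 \cup \Om_2$ defined by it is trivial \cite{Grauert58}. Hence the two lifts agree after holomorphic gauges on $\Om_1$ and $\Om_2$.

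Let $s_0>0$ be less than the minimal half-width of $U$. Cover the rectangle $\{|t|<2,\ s_0<s<2\}$ by a fine grid of slightly overlapping rectangles,
with no root in the overlaps. Merge the rectangles of each row, then the rows, and then merge with $U$. Do the same in the lower half plane.
This gives a lift $(Q,\xi_Q)$ of $\ga$ on the square $(-2,2)^2$ such that $Q$ and $w^m\xi_Q$ are holomorphic and
\[
(Q,\xi_Q)=g_2.(u,\xi) \quad \text{on the part of $U$ in the square},
\]
with $g_2$ holomorphic. No estimates are claimed so far.

\smallskip
\emph{Step 5: the maximum principle.}
Let $|z|=3/2$. The fiber of $Y'$ over $\ga(z)$ is a single orbit. By \ref{setting} and the beginning of step 3,
it contains a point $(x,\xi')$ with $x$ bounded and $|\xi'| \le a^{-m_3}$, for some fixed $m_3$. Since $|w(z)| \le 2^\mu a$, we have $|w(z)^m\xi'| \le 1$ after enlarging $m$.
By lemma \ref{loop} we may therefore assume that $Q$ and $w^m\xi_Q$ are bounded on $D_{3/2}$.

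Since $G$ acts properly on $Y'$, by \ref{Loj}(1) the norm of $g_2$ is polynomially bounded in terms of $u$, $\xi$, $Q$, $\xi_Q$, and $1/\De(\ga)$.
So $g_2$ is tempered on $U \cap D_{3/2}$ outside small discs about the real roots. By the maximum principle it is tempered inside them as well,
and then so are its derivatives on $[-1,1]$. By \eqref{close},
\[
g_2g_1.v-Q=g_2.(g_1.v-u)
\]
is negligible on $[-1,1]$ together with its first $k$ derivatives. Thus $\|g_2g_1.v\|_{k,[-1,1]}$ is bounded, a contradiction.
\qed\end{demo}

\section{Smooth lifts} \label{secmain}

\begin{theorem} \label{main}
Let $I \subseteq \R$ be an open interval and let $c : I \to V \cq G$ be smooth. The following conditions are equivalent:
\begin{enumerate}
\item $c$ has a smooth lift to $V$.
\item For each $k$, $c$ has a lift of class $C^k$.
\item For each $k$, the function $t \mapsto \be_k(c,t)$ is locally bounded.
\end{enumerate}
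The curve $c$ has a smooth closed lift if and only if it satisfies {\rm (3)}, and {\rm (F)} holds at each $t \in I$.
\end{theorem}

The implications $(1) \Rightarrow (2) \Rightarrow (3)$ and the necessity of (F) are clear.
We prove the two remaining assertions together. Call $c$ \emph{admissible} on $J$ if all $B_k(c,J)$ are finite.
For the closed version, add (F) at all points to this definition, and read `closed lift' for `lift' in the rest of this section.
By \ref{patch} it suffices to prove the following estimate.

\begin{theorem} \label{quant}
For each $k$ there are $L,C$ such that each curve $c$ which is admissible on $3J$ has a smooth lift $v$ on $J$ with
$\|v\|_{k,J} \le C\,B_L(c,3J)$.
\end{theorem}

We use induction on $G$. So we assume that theorem \ref{quant} holds for all representations of proper reductive subgroups, and that $V^G=\{0\}$.

\begin{lemma} \label{away}
For each $k$ there are $L,m$ with the following property. Let $c$ be admissible on $3J$, with $B_L(c,3J) \le B$ and $\<c\> \ge \eta B$ on $3J$, where $0<\eta \le 1/2$.
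Then $c$ has a smooth lift $v$ on $J$ with $\|v\|_{k,J} \le \eta^{-m}B$.
\end{lemma}

\begin{demo}{Proof}
Let $J' \subseteq J$ have length $\ep\eta^d|J|$, with $\ep$ a small constant. Choose $t' \in J'$ and put $\tilde c=\<c(t')\>^{-1}\cdot c$.
On $3J'$ the curve $\tilde c$ stays within $C\ep$ of a point of the compact set $\{y \in X : \<y\>=1\}$. So it lies in a compact part of one of finitely many slice charts, with $H \ne G$.
By lemma \ref{normal}, $B_L(\tilde c,3J') \le C$. By \ref{jets} and the induction hypothesis the reduced curve lifts on $J'$, with a bound of any order given in advance, if $L$ is large.
Scale back and patch.
\qed\end{demo}

\begin{lemma} \label{onesided}
Let $c : [0,\ep] \to X$ be smooth and admissible on compact subsets of $(0,\ep]$. Suppose that $\be_k(c,t) \le C_kt^{-m_k}$ for all $k$ and $t>0$.
If $c$ is flat at $0$, assume also that theorem \ref{quant} holds for $G$. Then:
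\begin{enumerate}
\item For some $N$, the curve $c(t^N)$ has a smooth lift on an interval $[0,\ep']$ whose Taylor series at $0$ is generically closed.
\item Each generically closed formal lift $p$ of $\hat c_0$ (with $G.p(0)$ closed in the closed version) is the Taylor series of a smooth lift of $c$ on an interval $[0,\ep']$.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
(1) Let $c$ be flat at $0$, i.e., $\hat c_0=0$. Apply lemma \ref{normal}, with order $2dk$, to intervals of length $t^m$ at distance about $t$ from $0$.
It gives $\be_k(c,t)=O(t^{mk-C})$, with $C$ independent of $m$. So all $\be_k(c,t)$ decay faster than any power of $t$.
Cover a right neighborhood of $0$ by a geometric sequence of intervals. Apply theorem \ref{quant} and \ref{patch}, with orders which tend to infinity sufficiently slowly.
The resulting lift is flat at $0$.

If $c$ is not flat, let $m$ be the minimum of $\on{ord}_0(c_i)/d_i$. After a power substitution $m$ is an integer.
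Then $\tilde c=t^{-m}\cdot c$ is smooth and $\tilde c(0) \ne 0$. Take a slice at a closed orbit $G.x$ over $\tilde c(0)$.
By lemma \ref{normal}, $B_k(\tilde c,\cdot)$ is bounded on intervals of length $t^{m'}$ at $t$, if $m'=m'(k)$ is large.
So the reduced curve satisfies the hypothesis of the lemma, by \ref{jets}.
Remove fixed points and use induction on the group. After a further power substitution we get a lift $u$ of the reduced curve.
By \ref{slice}, the product of $x+u$ with the appropriate power of $t$ is the required lift.

(2) Let $v(s)$ be the lift of $c(s^N)$ from (1). Its Taylor series $\hat v$ and $p(s^N)$ have closed orbits over $\F$ and the same invariants.
So, after replacing $N$ by a multiple, $p(s^N)=\hat g.\hat v$ with $\hat g \in G(\C(\!(s)\!))$.
By the Cartan decomposition, $\hat g=\hat g_1\la(s)\hat g_2$ with $\hat g_i \in G(\C[[s]])$ and a one-parameter subgroup $\la$.
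By Borel's theorem the $\hat g_i$ are Taylor series of smooth gauges $g_i$, and $p$ is the Taylor series of a smooth curve $v_p$.
Then $g_1(s)\la(s)g_2(s).v(s)-v_p(s^N)$ is flat at $s=0$. Hence it is also a smooth flat function of $t=s^N$, and adding $v_p(t)$ gives the lift.
\qed\end{demo}

\begin{lemma} \label{local}
Let $k,\ell$ and a sequence $(b_j)$ be given. There are $L,C$ with the following property.
Let $c$ be admissible on $3J$, with $B_j(c,3J) \le b_j$ for $j \le L$ and
\[
\max_i \max_{j \le \ell}\, |J|^j|c_i^{(j)}(t)| \ge 1 \quad \text{for all } t \in 3J.
\]
Then $c$ has a smooth lift $v$ on $J$ with $\|v\|_{k,J} \le C$.
\end{lemma}

\begin{demo}{Proof}
Suppose that there are counterexamples with $L=C=\nu$ and $J=[-1,1]$. We use the conventions of \ref{ultra}, and we let $k$ vary again. Each $B_j(c,3J)$ is bounded.

Divide $3J$ into boundedly many intervals, on each of which some derivative of order at most $\ell$ of some $\on{Re}c_i$ or $\on{Im}c_i$ is bounded away from $0$.
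Let $Z$ consist of the division points and, on each piece, the zeros of the lower derivatives of that function.
By Rolle's theorem $Z$ has bounded cardinality. Repeated integration gives $\<c(t)\> \ge \ep_0\on{dist}(t,Z)^\ell$ with a fixed $\ep_0>0$.
By lemma \ref{away} and \ref{patch}, for each $k$ the curve $c$ has a smooth lift on $2J \setminus Z$ with
\begin{equation} \label{outer}
|v^{(j)}(t)| \le C\on{dist}(t,Z)^{-m_k} \quad \text{for } j \le k,
\end{equation}
where $C$ and $m_k$ are fixed.

Choose an interval $J_0$ between $J$ and $2J$ whose endpoints stay at a fixed distance from $Z$.
The zeros of $c$ are finite in number and of finite order. At each of them there is a generically closed formal lift, by \ref{jets} and lemma \ref{Kempf}.
Lemma \ref{onesided}(2), applied on both sides, turns it into a smooth local lift. So $c$ has smooth lifts on $J_0$. Put
\[
\La_k=2+\inf\{\|v\|_{k,J_0} : v \text{ is a smooth lift of } c\}.
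\]
By assumption some $\La_k$ tends to infinity. Let $\cO,\fm,\ka$ be the associated objects of \ref{ultra}.

Call a positive $\rho \to 0$ \emph{good} if, for each $t_0 \in Z \cap J_0$ and each $k$, there is a smooth lift on $[t_0-\rho,t_0+\rho]$ whose norm $\|\cdot\|_k$ on this interval is bounded.
Patching these lifts with those of \eqref{outer}, we see that there are fixed $M_k$ with
\begin{equation} \label{good}
\La_k \le \rho^{-M_k} \quad \text{for all $k$ and all good $\rho$.}
\end{equation}

We produce good radii by proposition \ref{key}. Let $t_0 \in Z \cap J_0$. The series $\hat c_{t_0}$ reduces to a series in $X(\ka[[z]])$, whose generic point lies in some stratum.
So we can choose fixed $f$ and $\De$, as in \ref{strata}, such that all Taylor coefficients of $f \circ c$ at $t_0$ lie in $\fm$, while not all Taylor coefficients $\al_j$ of $\De \circ c$ do.
For $\rho \to 0$ and fixed $N$, let $\ga(z)$ be the Taylor polynomial of $c(t_0+\rho z)$ of degree $N$. On $D_5$ it is bounded by a fixed $B$ which does not depend on $N$.
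Let $P(z)$ be a lift of the $N$-jet of $c$ at $t_0$ with bounded coefficients, evaluated at $\rho z$. Then
\begin{equation} \label{errors}
f(\ga), \quad \si(P)-\ga, \quad c(t_0+\rho z)-\ga, \quad \De(\ga)-\sum_{j \le N}\al_j(\rho z)^j
\end{equation}
are $O(|\rho z|^{N+1})$ up to errors in $\fm$ (the third one for real $z$).

\smallskip
\emph{First choice of $\rho$.}
Let $j_0$ be the first index with $\al_{j_0} \notin \fm$. Choose $\ep \to 0$, $\ep \notin \fm$, such that $\ep \le |\al_{j_0}|^2$ for all $t_0$, and such that
$\ep=o(|t_0-t_1|)$ whenever $t_0,t_1 \in Z$ and $t_0-t_1 \notin \fm$. We show that $\rho=\ep$ is good.

For $N \ge j_0$ we have $\De(\ga)=(1+o(1))\al_{j_0}(\rho z)^{j_0}$ up to errors in $\fm$. Put $w=az^{j_0+1}$ with $a=\rho^{j_0+2}$.
Given $k$, let $e$ be the number which proposition \ref{key} provides for $\mu=j_0+1$. Let $L$ be the order which lemma \ref{glue} requires for the order $e$, and put $r=\min(a,1/\La_L)$.
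The points of $Z$ within $6\rho$ of $t_0$ are within $o(r)$ of it.
Patch a lift with $\|v\|_{L,J_0} \le \La_L$, used for $|t-t_0| \le 4r$, with the lifts \eqref{outer}. We get a lift with
\[
|v^{(j)}(t)| \le (|t-t_0|+r)^{-q} \quad \text{for } j \le e,\ |t-t_0| \le 3\rho,
\]
for some fixed $q$. Now $\om=(|w|^2+r^2)^q$ is at most $(|\rho z|+r)^q$. It is at least a fixed power of $|\rho z|$, and at least $r^{2q} \notin \fm$.
So for large $N$ the errors \eqref{errors} are at most $\om^e$, and proposition \ref{key} applies to $v(t_0+\rho z)$. Hence $\ep$ is good.

By \eqref{good}, every element of $\cO$ is bounded by a fixed power of $1/\ep$.

\smallskip
\emph{Second choice of $\rho$.}
It follows that $|\al_j|=\ep^{a_j+o(1)}$ with fixed $a_j \ge 0$, unless $\al_j \in \fm$, in which case we put $a_j=\infty$.
Fix $\theta>0$ outside a countable set, so that, for each $t_0$, the minimum of $a_j+\theta j$ is attained at only one index $j=\mu$. We show that $\rho=\ep^\theta$ is good.

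For large $N$ we have $\De(\ga)=\al_\mu\rho^\mu(z^\mu+o(1))$ on $D_5$. By Rouch\'e's theorem $\De(\ga)$ has $\mu$ zeros $\ze_j$ in $D_4$, and they tend to $0$. Moreover,
$|\De(\ga)| \ge |w|$ on $D_4$ for $w=a\prod_j(z-\ze_j)$ and $a=|\al_\mu|\rho^{\mu+1}$. Put $r=a$.
Given $k$, take $e$ from proposition \ref{key} and a lift with $\|v\|_{e,J_0} \le \La_e$. Choose a fixed $q$ with $\rho^{-q} \ge \La_e$. Then $r^{2q} \le \om \le \rho^q$.
So for large $N$ the errors \eqref{errors} are again at most $\om^e$, and the proposition applies.

By \eqref{good}, $\La_k \le \ep^{-\theta M_k}$ for all $k$ and arbitrarily small fixed $\theta$. But $\ep \notin \fm$ means that $1/\ep \le \La_k^m$ for some fixed $k,m$. This is a contradiction.
\qed\end{demo}

\subsection{Proof of theorem \ref{quant}} \label{CZ}
Let $J=[-1,1]$ and write $B_j=B_j(c,3J)$. For each integer $m>k$ we shall specify numbers $L(m) \ge md$ and $C(m)$, increasing in $m$ and independent of $c$.
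We put $L=L(k+1)$ and may assume $B_L \le 1$.

Choose integers $m_l$, $l \ge 1$, which start at $k+1$ and increase to infinity in steps of $0$ or $1$. Put $\al_l=2^{-(m_1+\dots+m_l)}$.
If the sequence rests long enough at each value, then
\begin{equation} \label{slow}
2^{-lm_l}B_{L(m_l)} \le \al_l \ \text{ for all } l, \qquad C(m_l)\al_l \le 2^{-l(m_l-2)} \ \text{ if } m_l>k+1.
\end{equation}
Indeed, if the value $m+1$ is first taken at $l_0$, then $\al_l2^{l(m+1)} \ge 2^{l_0-1}$ for $l \ge l_0$ while this value is kept; and $\al_l2^{l(m-1)}$ decreases geometrically while $m_l \ge m$.

Consider the dyadic intervals $E \subseteq J$ of length $2^{-l}$, $l \ge 3$. Call $E$ \emph{regular} if for each $t \in 6E$ there are $i$ and $j<m_ld_i$ with
\[
|E|^j|c_i^{(j)}(t)| \ge \al_l^{d_i}.
\]
At a given $t$, this inequality persists when $l$ increases. So the lengths of adjacent maximal regular intervals differ at most by a factor $2$.
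These intervals form a locally finite cover of the set of points of $J$ at which $c$ is not flat. For regular $E$ there is no flat point in $6E$.

Let $E$ be a maximal regular interval and $m=m_l$. If $l>3$, its parent is not regular. Taylor's formula at a point where this fails, together with \eqref{slow}, gives $\<c\> \le C'(m)\al_l$ on $6E$.
For $l=3$ this bound is trivial. By lemma \ref{normal}, applied with orders $j \ge md$, and by \eqref{slow},
\[
B_j(c,6E) \le b_j(m)\al_l \quad \text{for } j \le L(m),
\]
where $b_j(m)$ depends neither on $c$ nor on the choice of $L(m)$.
Apply lemma \ref{local} to $\al_l^{-1}\cdot c$ on $2E$, with $\ell=md$, with the sequence $b_j(m)$, and with the order which lemma \ref{glue} requires for the order $m+1$.
This determines $L(m)$. Patching the resulting lifts, we get a smooth lift $v$ off the flat points with
\[
\|v\|_{m_l,E} \le C(m_l)\al_l,
\]
which determines $C(m)$.

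By \eqref{slow}, the derivatives of $v$ of order at most $k$ are bounded independently of $c$.
Moreover, every derivative of $v$ decays faster than any power of the distance to the set of flat points.
So $v$, extended by $0$ on that set, is the required lift. This completes the proof of theorems \ref{quant} and \ref{main}. \qed

\begin{remark}
The bounds in theorem \ref{main}(3) cannot be dropped. Let $G=\{\pm 1\}$ act on $\C$, and let
$c(t)=e^{-1/t^2}(\sin^2(1/t)+e^{-1/t^2})$. Every Taylor series of $c$ has a square root, but $(\sqrt c)''$ is unbounded along the zeros of $\sin(1/t)$.

The proof of theorem \ref{quant} is indirect and gives no value for $L$ in terms of $k$. We do not know the optimal one.
\end{remark}

\section{Puiseux's theorem without genericity} \label{secPuiseux}

The next theorem replaces normal nonflatness in \cite[Theorem 3.3]{LMR} by a necessary and sufficient condition.

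\begin{theorem} \label{Puiseux}
Let $c$ be a smooth curve in $V \cq G$ defined near $0$. The following conditions are equivalent:
\begin{enumerate}
\item For some $N$, both curves $t \mapsto c(\pm t^N)$ have smooth lifts near $0$.
\item There is an $\ep>0$ such that for each $k$ there are $C,m$ with $\be_k(c,t) \le C|t|^{-m}$ for $0<|t| \le \ep$.
\end{enumerate}
The lifts in {\rm (1)} can be chosen closed if and only if, in addition, {\rm (F)} holds for all small $t \ne 0$.
\end{theorem}

\begin{demo}{Proof}
$(1) \Rightarrow (2)$ Substitute $|t|^{1/N}$ in the lifts. This also gives the necessity of (F).

$(2) \Rightarrow (1)$ Remove fixed points and apply lemma \ref{onesided}(1) to $c(t)$ and $c(-t)$ for $t \ge 0$. We may take the same even $N$ for both.
It shows that each of the even curves $c(\pm t^N)$ has a generically closed formal lift at $0$, which starts in a closed orbit.
By lemma \ref{onesided}(2), this series is realized by smooth lifts on both sides of $0$.
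\qed\end{demo}

\section{Representations for which all curves lift} \label{secarcs}

\begin{theorem} \label{arcs}
Every smooth curve in $V \cq G$ has a smooth lift if and only if $V(\C[[z]]) \to (V \cq G)(\C[[z]])$ is onto.
In that case a smooth curve has a smooth closed lift if and only if {\rm (F)} holds at each point.
\end{theorem}

\begin{demo}{Proof}
By Artin's theorem \cite{Artin68}, a formal arc in $X$ agrees to any given order with a convergent one.
If all smooth curves lift, then all jets of the arc lift, and by \cite{Greenberg66} so does the arc.

Conversely, suppose that all formal arcs lift. This passes to $V'$ in \ref{setting}. It also passes to slice representations:
by homogeneity we may assume that the arc starts in $S \cq H$, and then we use \ref{slice}.
Repeat the proof of theorem \ref{quant} with
\[
B_k(c,J):=\max_i \|c_i\|_{k,J}^{1/d_i}, \qquad \be_k(c,t):=\max_i\max_{j \le k}|c_i^{(j)}(t)|^{1/d_i},
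\]
so that every smooth curve is admissible. The properties listed in \ref{jets} remain true, and lemma \ref{normal} now follows from Taylor's formula.
Lifted jets were used in only two other places, both in lemma \ref{local}. The first is the existence of formal lifts at the zeros of $c$, which holds by assumption.

The second is hypothesis (3) of proposition \ref{key}. It served only to lift the series $\bar\ga \in X(\ka[[z]])$ at the non-real roots. But every such series lifts.
Indeed, $\si$ is defined over a countable subfield of $\C$. The coefficients of $\bar\ga$ generate a countable extension of it, which embeds in $\C$ over that subfield.
So the polynomial system for lifting any finite jet of $\bar\ga$ is consistent, and hence solvable in $\ka$. Now apply \cite{Greenberg66}.

Thus every smooth curve has a smooth lift. The last assertion follows from theorem \ref{main}.
\qed\end{demo}

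\begin{corollary}
Let $I \subseteq \R$ be an open interval.
\begin{enumerate}
\item Each smooth $c : I \to \C^{p \times q}$ with $\on{rank} c(t) \le r$ for all $t$ is a product $c=ab$ of smooth curves
$a : I \to \C^{p \times r}$ and $b : I \to \C^{r \times q}$.
\item Let $A_1,\dots,A_m : I \to \C^{r \times r}$ be arbitrary maps such that the trace of every word in the $A_i$ is smooth.
Then there are smooth $A_1',\dots,A_m' : I \to \C^{r \times r}$ such that every word has the same trace in the $A_i'$ as in the $A_i$.
\end{enumerate}
\end{corollary}

\begin{demo}{Proof}
(1) The matrices of rank at most $r$ form the quotient of $\C^{p \times r} \oplus \C^{r \times q}$ by $\on{GL}_r$, and $\si(a,b)=ab$. Formal arcs lift by the Smith normal form.

(2) Traces of words generate the invariants of $\on{GL}_r$ acting by simultaneous conjugation \cite{Procesi76}.
A formal arc in the quotient defines a semisimple tuple over $\F$ with traces in $\C[[z]]$. The trace form is nondegenerate on the span of its words.
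Hence their $\C(\!(z)\!)$-span is a finite dimensional semisimple algebra, and their $\C[[z]]$-span is an order in it.
The Brauer groups of $\C(\!(z)\!)$ and of its finite extensions vanish, so the tuple is conjugate to one over $\C(\!(z)\!)$.
There the order stabilizes a lattice, and a basis of this lattice gives a lift of the arc.
\qed\end{demo}

\end{document}
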